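# A short proof of the classification of invariant measures for the noisy voter-exclusion process

Claude

*Autonomous unpublished manuscript*

**Abstract.** Jung classified the extremal invariant measures of the noisy voter-exclusion process in two regimes, by transferring the known classifications for the voter model and the symmetric exclusion process. We give a direct proof that uses neither. One estimate shows that the long-time behaviour of the process is determined by the one-particle averages of the initial configuration. Extremality then reduces to a variance computation.

## 1. The theorem

Let $V$ be a countable set. Let $q_e,q_v\ge0$ be rates between distinct sites, with $q_e$ symmetric and $q=q_e+q_v$ irreducible. Let $\beta,\delta\ge 0$ be functions on $V$, and assume
$$K=\sup_x\Big(\beta(x)+\delta(x)+\sum_yq(x,y)\Big)<\infty .$$
In the *noisy voter-exclusion process* on $\{0,1\}^V$:

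- each pair $\{x,y\}$ exchanges its values at rate $q_e(x,y)$;
- site $x$ copies site $y$ at rate $q_v(x,y)$;
- site $x$ is set to $1$ at rate $\beta(x)$ and to $0$ at rate $\delta(x)$.

Write $S(t)$ for the semigroup, $\operatorname{ex}\mathcal I$ for the set of extremal invariant probability measures, and $\nu_f$ for the product measure with density $f$.

Let $X,Y$ be independent walks on $V$ with rates $q$ and transition function $p_t$. Let $\mathcal H$ be the set of $q$-harmonic functions $\alpha:V\to[0,1]$, and put $\alpha_\infty=\lim_t\alpha(X_t)$. Define
$$\Lambda=\Big\{\int_0^\infty(\beta+\delta)(X_t)\,dt<\infty\Big\},\qquad \mathcal E=\{X_t=Y_t\text{ at arbitrarily large times}\},$$
$$\mathcal H^*=\{\alpha\in\mathcal H:\ \mathbb P^{x,y}(\mathcal E,\ 0<\alpha_\infty<1)=0\text{ for all }x,y\}.$$
Finally, let $E_t=\{x_t,y_t\}$ be the two-particle exclusion process with rates $q$, and put
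$$J_e=\int_0^\infty 2q_e(x_t,y_t)\,dt,\qquad J_v=\int_0^\infty\big(q_v(x_t,y_t)+q_v(y_t,x_t)\big)\,dt .$$

**Theorem** (Jung [7, Theorem 1.4]).

**(a)** *For $\alpha\in\mathcal H$, the limit $\mu_\alpha=\lim_t\nu_\alpha S(t)$ exists. Moreover, $\mu_\alpha=\mu_{\alpha'}$ if and only if $\alpha_\infty=\alpha'_\infty$ a.s. on $\Lambda$.*

**(b)** *If $J_e<\infty$ a.s. for some initial pair, then $\operatorname{ex}\mathcal I=\{\mu_\alpha:\alpha\in\mathcal H^*\}$.*

**(c)** *If $V$ is infinite, $q$ is symmetric, and $J_v<\infty$ a.s. for some initial pair, then $\operatorname{ex}\mathcal I=\{\mu_\alpha:\alpha\in\mathcal H\}$.*

Jung indexes the families in (b) and (c) by the equivalence classes in (a). He also assumes that $q_v\not\equiv0$, that $\inf_x\sum_yq(x,y)>0$, and, in (b), that two walks can fail to meet. We need none of these assumptions. When $q_v\not\equiv0$, the condition $J_v<\infty$ forces $V$ to be infinite, so (c) contains his statement.

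### Previous proofs

Without noise, the case $q_e\equiv0$ is the theorem of Holley and Liggett [6]. The case $q_v\equiv0$ is due to Liggett and Spitzer [8, 11], with separate arguments according to whether two walks are certain to meet. Both are presented in [9, Chapters V and VIII]. Schwartz [10] added noise to the exclusion process.

Jung takes the noiseless classifications as input. He transports them through affine bijections between sets of invariant measures, which add the second interaction, the deaths and the births. This uses eight preliminary lemmas, three of them quoted from [10], and an intermediate classification for the noisy voter model. I know of no other proof in this generality.

Astoquillca [1] treats the noiseless nearest-neighbour model on regular graphs. He assumes either that walks meet almost surely, or that they meet finitely often and have trivial tail. A related classification for a different model, with simultaneous updates, is in [2].

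### What is new

The contribution is the proof, given in Sections 2–5. Lemma 1, a factorization estimate that is uniform in time and in the initial configuration, yields one extremality criterion for both regimes. Parts (b) and (c) follow from it by a triangle inequality and by Jensen's inequality, respectively.

We use only the graphical construction and elementary facts about martingales and Markov chains. There is no imported classification theorem, no bijection between sets of invariant measures, and no appeal to de Finetti's theorem. In particular, the Holley–Liggett, Liggett–Spitzer and Schwartz classifications on infinite sets are reproved as special cases, the last two without a case distinction.

Several ingredients are classical. The graphical construction is due to Harris [5], and representing noise by absorbing sites is standard. Identity (5) below is the computation behind Liggett's correlation inequality [9, Proposition VIII.1.7]; see [3, 4] for quantitative uses on lattices. The law of large numbers in Proposition 2 is the type of condition that describes domains of attraction in [6, 8]. The representative chosen in (4) is that of [7, 10].

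## 2. Lineages, and the proof of (a)

Take the following independent Poisson clocks.

- Each unordered pair $\{a,b\}$ rings at rate $2q_e(a,b)$. A fair coin then decides whether the particles at $a$ and $b$ exchange places.
- Each ordered pair $(a,b)$ rings at rate $q_v(a,b)$. The particles at $a$ then move to $b$.
- Each site $a$ receives marks "1" at rate $\beta(a)$ and marks "0" at rate $\delta(a)$.

The *lineage* $X^x$ is the path of a particle started at $x$, ignoring marks. It is a walk with rates $q$. Let $Z^x$ follow $X^x$ until it first meets a mark $i$, and then stay at a new absorbing site $\partial_i$. Given the path $X=X^x$, the probability of meeting no mark is
$$\rho=\exp\Big(-\int_0^\infty(\beta+\delta)(X_t)\,dt\Big),$$
which is positive exactly on $\Lambda$.

Put $\bar V=V\cup\{\partial_0,\partial_1\}$. Extend the rates by $q_v(a,\partial_1)=\beta(a)$ and $q_v(a,\partial_0)=\delta(a)$, with all other new rates zero. The $Z^x$ are then just the lineages for the extended rates. Let $Q$ and $P_t$ be the generator and semigroup of one $Z$-lineage. Extend configurations and elements of $\mathcal H$ by the value $i$ at $\partial_i$.

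For finite $A\subset\bar V$, write
$$f^A=\prod_{a\in A}f(a),\qquad \hat\mu(A)=\int\eta^A\,d\mu,\qquad A_t=\{Z^x_t:x\in A\}.$$
Reading the clocks on $[0,t]$ in reverse order is the graphical construction of the process. So the configuration at time $t$, started from $\eta$, has the law of $(\eta(Z_t^x))_{x\in V}$. Hence
$$\widehat{\mu S(t)}(A)=\int\mathbb E\,\eta^{A_t}\,\mu(d\eta).\tag{1}$$

**Proof of (a).** Let $\mathcal M$ be the set of $m:\bar V\to[0,1]$ with $Qm=0$ and $m(\partial_i)=i$. For $f\in\mathcal H\cup\mathcal M$, martingale convergence shows that $L_x=\lim_tf(Z^x_t)$ exists a.s.

Only finitely many mergers occur among the lineages from $A$. So $f^{A_t}$ converges to a product of the $L_x$, with one factor for each group of merged $Z$-lineages. By (1), $\mu_f=\lim_t\nu_fS(t)$ exists, and
$$\hat\mu_f(A)=\lim_t\mathbb Ef^{A_t}.\tag{2}$$
This measure is invariant by the Markov property, and it depends on $f$ only through the limits $L_x$. Conversely, its density $m(x)=\mathbb EL_x$ determines those limits, because
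$$m(Z^x_t)=\mathbb E[L_x\mid Z_s^x,\ s\le t]\longrightarrow L_x\quad\text{a.s.}\tag{3}$$
On a marked lineage, $L_x$ does not depend on $f$. Since $\rho>0$ exactly on $\Lambda$, part (a) follows. ∎

For $m\in\mathcal M$, the same reasoning shows that $m(X_t)$ converges a.s. on $\Lambda$. The function $\alpha(x)=\mathbb E^x[1_\Lambda\lim_t m(X_t)]$ belongs to $\mathcal H$, and $\alpha_\infty=1_\Lambda\lim_tm(X_t)$ as in (3). Thus
$$\text{for each }m\in\mathcal M,\quad \mu_m=\mu_\alpha\ \text{ for some }\alpha\in\mathcal H\text{ with }\alpha_\infty=0\text{ a.s. off }\Lambda.\tag{4}$$

### What the hypotheses give

A *contact* between lineages at distinct sites $a,b$ is a ring of one of the clocks $\{a,b\}$, $(a,b)$, $(b,a)$. Its rate is $q(a,b)+q(b,a)$, which is also the collision rate of independent walks at $a$ and $b$. The rates of all other moves agree too. Therefore, for either kind of lineage:

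**(C)** Finitely many lineages from distinct sites, killed at their first contact, have the law of independent walks killed at their first collision.

We will work under either of two conditions.

**(F)** Any two $X$-lineages have finitely many contacts a.s.

**(D)** $\sup_bp_t(x,b)\to0$ for every $x$.

The chain $E_t$ on unordered pairs is irreducible. Indeed, to replace an occupied site by a vacant one, follow a self-avoiding $q$-path between them. If the other particle lies on the path, move it to the end first and then fill its place. Consequently the hypothesis on $J_e$ or $J_v$ holds for every initial pair once it holds for one.

The pair $\{X^a_t,X^b_t\}$ evolves as $E_t$ until it merges, which it does at rate $q_v(x_t,y_t)+q_v(y_t,x_t)$. Its other contacts occur at rate $2q_e(x_t,y_t)$ and leave the unordered pair unchanged. So **the hypothesis of (b) implies (F)**.

An irreducible symmetric chain on an infinite set is not positive recurrent, so $\sum_bp_t(x,b)^2=p_{2t}(x,x)\to0$. Thus **the hypotheses of (c) imply (D)**.

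## 3. The factorization estimate

For products of a single function, the lineages may be treated as independent after a late time $T$. Under (D), this is true even if they have infinitely many contacts.

**Lemma 1.** *Assume (F) or (D). For every finite $A\subset V$,*
$$\varepsilon_T(A):=\sup_{t\ge T}\ \sup_{f:\bar V\to[0,1]}\big|\mathbb Ef^{A_t}-\mathbb E(P_{t-T}f)^{A_T}\big|\longrightarrow0\qquad(T\to\infty).$$

*Proof.* Assume (F). By (C) and the Markov property, $\varepsilon_T(A)$ is at most the probability of a contact after time $T$ among the $Z$-lineages from $A$. Each such contact is a contact of $X$-lineages or a merger at an absorbing site. There are finitely many of these, so the probability tends to zero.

Now assume (D). Put $u_s=P_{t-s}f$. For finite $B\subset\bar V$, let $\tau$ be the time of the first merger in $B_s$. We differentiate $\mathbb E[u_s^{B_s};\tau>s]$ in $s$, which is legitimate because the rates are bounded.

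The jumps to vacant sites cancel the corresponding terms from $\partial_su_s=-Qu_s$. Each ordered pair $a\ne b$ in $B_s$ leaves the term
$$-\big[q(a,b)(u_s(b)-u_s(a))u_s(b)+q_v(a,b)u_s(a)u_s(b)\big]\,u_s^{B_s\setminus\{a,b\}},$$
whose second part comes from killing at $\tau$. Add the terms for $(a,b)$ and $(b,a)$, use the symmetry of $q_e$, and integrate:
$$\begin{aligned}(P_tf)^B-\mathbb E[f^{B_t};\tau>t]=\mathbb E\int_0^{t\wedge\tau}\sum_{\{a,b\}\subset B_s}\Big[&q_e(a,b)\big(u_s(a)-u_s(b)\big)^2\\&+q_v(a,b)u_s(b)^2+q_v(b,a)u_s(a)^2\Big]u_s^{B_s\setminus\{a,b\}}\,ds.\end{aligned}\tag{5}$$
We use this identity twice.

First, the $q_v$ terms are bounded by the merger rate, so their total contribution lies in $[0,\mathbb P(\tau\le t)]$. So does $\mathbb E[f^{B_t};\tau\le t]$. Applying (5) on the interval $[T,t]$, with $B=A_T$, therefore gives
$$\big|\mathbb Ef^{A_t}-\mathbb E(P_{t-T}f)^{A_T}\big|\le\mathbb P(\text{a merger after }T)+\sum_{\{x,y\}\subset A}I_{xy},$$
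where
$$I_{xy}=\int_T^t\sum_{\{a,b\}\subset V}\mathbb P\big(\{Z_s^x,Z_s^y\}=\{a,b\}\big)\,q_e(a,b)\big(u_s(a)-u_s(b)\big)^2\,ds .$$

Second, the right side of (5) is nonnegative. Apply this at time $s\geq T$ to the set $\{x,y\}$ and the function $1_{\{a,b\}}$, for $a,b\in V$. It gives
$$\mathbb P\big(\{Z_s^x,Z_s^y\}=\{a,b\}\big)\le P_s(x,\{a,b\})\,P_s(y,\{a,b\})\le2\theta_T\big(P_s(x,a)+P_s(x,b)\big),$$
where $\theta_T=\sup\{p_s(z,b):s\ge T,\ z\in A,\ b\in V\}$. Hence
$$\begin{aligned}I_{xy}&\le2\theta_T\int_0^t\sum_{a,b\in\bar V}P_s(x,a)\,q(a,b)\big(u_s(a)-u_s(b)\big)^2ds\\&=2\theta_T\big[P_t(f^2)(x)-(P_tf(x))^2\big]\le\theta_T/2 .\end{aligned}$$
The equality holds because the integrand is $\frac d{ds}P_s(u_s^2)(x)$. We have proved
$$\varepsilon_T(A)\le\mathbb P(\text{a merger after }T)+\tfrac12\tbinom{|A|}2\theta_T .$$
There are at most $|A|-1$ mergers, and $\theta_T\to0$ by (D). ∎

## 4. The extremality criterion

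When $\eta$ has law $\mu$, the function $P_t\eta$ is a random element of the compact metrizable space $[0,1]^{\bar V}$. So every sequence of times has a subsequence along which $P_t\eta$ converges in law.

**Proposition 2.** *Assume (F) or (D).*

*(i) Let $\mu$ be any initial law. If $t_n\to\infty$ and $P_{t_n}\eta\to\xi$ in law, then $\xi\in\mathcal M$ a.s., and $\mu S(t_n)$ converges to the mixture $\mathbb E\mu_\xi$.*

*(ii) An invariant measure $\mu$ with density $m$ is extremal if and only if $P_t\eta(x)\to m(x)$ in $L^2(\mu)$ for all $x$. In that case $m\in\mathcal M$ and $\mu=\mu_m$.*

*Proof.* (i) We have $P_t=\mathbb E(I+Q/K)^N$, where $N$ is Poisson with mean $Kt$ and $I+Q/K$ is a stochastic matrix. Differentiating the Poisson weights gives, for $\|f\|_\infty\le1$,
$$\|QP_tf\|_\infty=\|\partial_tP_tf\|_\infty\le\frac{\mathbb E|N-Kt|}{t}\le\sqrt{K/t}.\tag{6}$$
Since $f\mapsto Qf(x)$ is continuous on $[0,1]^{\bar V}$, it follows that $\xi\in\mathcal M$ a.s. It also follows that $P_{t_n-T}\eta\to\xi$ in law for each fixed $T$.

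The map $f\mapsto\mathbb Ef^{A_T}$ is continuous too. Taking $\xi$ independent of the lineages, we obtain from (1) and Lemma 1
$$\limsup_n\big|\widehat{\mu S(t_n)}(A)-\mathbb E\,\xi^{A_T}\big|\le\varepsilon_T(A).$$
Let $T\to\infty$ and use (2).

(ii) Let $\mu$ be extremal, and let $\xi$ be any subsequential limit. By (i), $\mu=\mathbb E\mu_\xi$, and $\mu_\xi$ has density $\xi$. If some $\xi(x)$ were not constant, conditioning on $\{\xi(x)>m(x)\}$ and on its complement would split $\mu$ into invariant measures with different densities. Thus $\xi=m$ a.s., which gives the convergence and $\mu=\mu_m$.

Conversely, suppose the convergence holds and $\mu=\frac12(\mu'+\mu'')$ with $\mu',\mu''$ invariant. The same convergence holds under $\mu'$ and $\mu''$, so (i) gives $\mu'=\mu''=\mu_m$. ∎

By (4), every extremal measure is therefore some $\mu_\alpha$. It remains to compute the variance of $P_t\eta(x)$ under $\mu_\alpha$.

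Write $a\sim b$ if $X^a$ and $X^b$ eventually coincide. This is a random equivalence relation on $V$. Put $h(a,b)=\mathbb P(a\sim b)$ and $\sigma(z)=\sqrt{z(1-z)}$.

**Proposition 3.** *Assume (F) or (D). For $\alpha\in\mathcal H$, define the path functional $w(X)=\rho\,\sigma(\alpha_\infty)$. Then $\mu_\alpha$ is extremal if and only if*
$$\mathbb E^{x,x}\big[w(X)\,w(Y)\,h(X_t,Y_t)\big]\longrightarrow0\quad\text{for all }x\in V.\tag{7}$$

*Proof.* Let $L_a=\lim_t\alpha(Z_t^a)$. By (2),
$$\int\eta(a)\eta(b)\,d\mu_\alpha=\mathbb E\big[L_aL_b+\sigma(L_a)\sigma(L_b)1_{\{a\sim b\}}\big].\tag{8}$$
Indeed, if both lineages are unmarked and $a\sim b$, then $L_a=L_b$, and the limiting product in (2) is $L_a=L_a^2+\sigma(L_a)^2$. In all other cases it is $L_aL_b$ and the second term vanishes, since a marked lineage has $L\in\{0,1\}$. The formula also holds, with second term zero, when $a$ or $b$ is absorbing.

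Replacing $L_a,L_b$ by $\alpha(a),\alpha(b)$ changes the right side of (8) by at most $r(a)+r(b)$, where
$$r(a)=\mathbb E|L_a-\alpha(a)|+\mathbb E|\sigma(L_a)-\sigma(\alpha(a))|.$$
Since $\alpha(Z^x_t)\to L_x$, the Markov property gives $P_tr(x)\to0$.

Let $Z,Z'$ be independently marked versions of $X,Y$, both started at $x$. Averaging (8) over $(a,b)=(Z_t,Z'_t)$ gives
$$\int(P_t\eta(x))^2\,d\mu_\alpha=(P_t\alpha(x))^2+\mathbb E\big[\sigma(\alpha(Z_t))\,\sigma(\alpha(Z_t'))\,h(X_t,Y_t)\big]+o(1).$$
Now $P_t\alpha(x)$ tends to the density of $\mu_\alpha$ at $x$, which by invariance is the mean of $P_t\eta(x)$. Also $\mathbb E[\sigma(\alpha(Z_t))\mid X]\to w(X)$, and likewise for $Y$. So the variance of $P_t\eta(x)$ differs from the expression in (7) by $o(1)$. Apply Proposition 2(ii). ∎

## 5. Proofs of (b) and (c)

**Proof of (b).** Condition (F) holds. We claim that $h(X_t,Y_t)\to1_{\mathcal E}$ in probability. Put
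$$g(a,b)=\mathbb P^{a,b}(X_t=Y_t\text{ for some }t\ge0),\qquad G(a,b)=\mathbb P^{a,b}(\mathcal E).$$
Martingale convergence gives $G(X_t,Y_t)\to1_{\mathcal E}$. We have $g\ge G$, and $\mathbb E^{a,b}g(X_t,Y_t)\downarrow G(a,b)$ by the Markov property. Hence $g(X_t,Y_t)\to1_{\mathcal E}$ in $L^1$. Since $h\le g$ by (C), the claim holds off $\mathcal E$.

The function $d=1-g$ satisfies the triangle inequality, because it is the probability that two lineages never merge in the pure voter model with rates $q$. By (C) and (F),
$$\mathbb E\,d(X^a_t,X^b_t)=\mathbb P(X_t^a\ne X^b_t,\text{ no contact after }t)\longrightarrow1-h(a,b).$$
Take walks $X',Y'$ from $a,b$, independent of each other and of the lineages. Then
$$d(X_t^a,X_t^b)\le d(X_t^a,Y_t')+d(Y_t',X_t')+d(X_t',X_t^b).$$
Each term on the right involves independent walks from $a$ and $b$, so its mean tends to $1-G(a,b)$. Thus $1-h\le3(1-G)$, which proves the claim on $\mathcal E$.

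Criterion (7) now reads
$$\mathbb E^{x,x}[w(X)w(Y);\mathcal E]=0\quad\text{for all }x.\tag{9}$$
This holds for every $\alpha\in\mathcal H^*$.

Conversely, by Proposition 2 and (4), any extremal measure is $\mu_\alpha$ for some $\alpha$ with $\alpha_\infty=0$ off $\Lambda$. For this $\alpha$, we have $w(X)>0$ exactly when $0<\alpha_\infty<1$. On $\mathcal E$, the limits of $\alpha$ along $X$ and $Y$ agree. So (9) gives $\mathbb P^{x,x}(\mathcal E,\ 0<\alpha_\infty<1)=0$. This event is shift invariant, and $(X_1,Y_1)$ takes every value with positive probability. Hence $\alpha\in\mathcal H^*$. ∎

**Proof of (c).** Condition (D) holds, so every extremal measure is some $\mu_\alpha$. By (7), it suffices to show that $\mathbb E^{x,x}h(X_t,Y_t)\to0$.

Since $q$ is symmetric, we may form lineages $\pi_t(a)$ with $(q_e,q_v)$ replaced by $(q,0)$. Each is a walk with rates $q$, and for $a\ne b$ the pair $\{\pi_t(a),\pi_t(b)\}$ is the process $E_t$. The description of mergers in Section 2 gives
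$$h(a,b)=1-\mathbb E^{\{a,b\}}e^{-J_v}\qquad(a\neq b).\tag{10}$$
The tail of the integral $J_v$ tends to zero a.s. By the Markov property, $\mathbb Eh(\pi_t(a),\pi_t(b))\to0$ for $a\ne b$.

For a probability vector $c$ on $V$, put
$$\Phi(c)=\sum_{a,b}c(a)c(b)h(a,b)=\mathbb E\sum_{C}c(C)^2,$$
where $C$ runs over the classes of $\sim$. The second expression shows that $\Phi$ is convex. The random vector $\sum_ap_s(x,a)1_{\{\pi_t(a)\}}$ has mean $p_{s+t}(x,\cdot)$. Jensen's inequality gives
$$\mathbb E^{x,x}h(X_{s+t},Y_{s+t})=\Phi\big(p_{s+t}(x,\cdot)\big)\le\sum_{a,b}p_s(x,a)p_s(x,b)\,\mathbb Eh(\pi_t(a),\pi_t(b)).$$
As $t\to\infty$, the right side tends to $\sum_ap_s(x,a)^2$. This tends to zero as $s\to\infty$, by (D). ∎

This completes the proof of the theorem.

## 6. Complements

The other duality theorems of [7] follow from the same propositions.

**Ergodicity ([7, Theorem 1.1]).** *The process is ergodic if and only if $\mathbb P^x(\Lambda)=0$ for all $x$.*

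If these probabilities vanish, every lineage is eventually absorbed, so (1) has a limit independent of $\mu$. Otherwise $\mu_0\ne\mu_1$ by (a).

**Domains of attraction.** *Assume (F) or (D), and let $\mu_\alpha$ be extremal. Put $\varphi=\eta-\alpha$. Then $\mu S(t)\to\mu_\alpha$ if and only if*
$$\mathbb E^x[1_\Lambda\,\varphi(X_t)]\to0\ \text{ in }L^2(\mu)\quad\text{for all }x.\tag{11}$$
*The same condition with $1_\Lambda$ omitted is sufficient.*

Let $m$ be the density of $\mu_\alpha$. If $P_t\eta(x)\to m(x)$ in $L^2(\mu)$ for all $x$, then $\mu S(t)\to\mu_\alpha$ by Proposition 2. Conversely, if $\mu S(t)\to\mu_\alpha$, then (1) and Jensen's inequality give
$$\limsup_t\int(P_{s+t}\eta(x)-m(x))^2d\mu\le\int(P_s\eta(x)-m(x))^2d\mu_\alpha,$$
and the right side tends to zero as $s\to\infty$. Since $P_t\alpha\to m$, convergence to $\mu_\alpha$ is thus equivalent to
$$\mathbb E^x[\rho_t\,\varphi(X_t)]\to0\ \text{ in }L^2(\mu)\quad\text{for all }x,\qquad \rho_t=e^{-\int_0^t(\beta+\delta)(X_s)ds}.\tag{12}$$

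Conditions (11) and (12) are equivalent for any bounded $\varphi$. By the Markov property at time $s$, (12) implies the same convergence with weight $\rho_t/\rho_s$. This weight tends to $1_\Lambda$ in $L^1$ as $t\to\infty$ and then $s\to\infty$. Likewise (11), with or without $1_\Lambda$, implies convergence with weight $\rho_s1_\Lambda$ or $\rho_s$. Both of these weights tend to $\rho=\lim_t\rho_t$ in $L^1$.

**Finitely many meetings ([7, Theorem 1.5 and Corollary 1.6]).** The hypothesis of Jung's Theorem 1.5 is that $G$ vanishes at one pair, and hence everywhere. Then
$$\sum_bp_t(x,b)^2\le\mathbb E^{x,x}h(X_t,Y_t)\le\mathbb E^{x,x}g(X_t,Y_t)\to0.$$
So (D) holds, every $\mu_\alpha$ is extremal, and the preceding result applies. Jung's sufficient condition is (11) without $1_\Lambda$. His necessary and sufficient condition is (11) with $1_\Lambda$ replaced by its $L^1$ approximation $\mathbb P^{X_s}(\Lambda)$, as $s\to\infty$.

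For his corollary, suppose that $\mathcal H$ consists of constants and $g\not\equiv1$. Since $G=(p_t\otimes p_t)G$, estimate (6) for $p_t$ shows that $G$ is harmonic in each variable. So $G$ is constant. The constant is $0$ or $1$ because $G(X_t,Y_t)\to1_{\mathcal E}$, and it is $0$ because $G\le g$. Hence $\operatorname{ex}\mathcal I=\{\mu_c:c\in[0,1]\}$.

**Certain merging ([7, Theorem 1.2]).** *Suppose that $J_v=\infty$ a.s. from every pair and that the process is not ergodic. Then $\operatorname{ex}\mathcal I=\{\mu_0,\mu_1\}$. A law $\mu$ with density $f$ satisfies $\mu S(t)\to c\mu_1+(1-c)\mu_0$ if and only if $p_tf(x)\to c$ for all $x$.*

By (10), $h\equiv1$. So (F) holds and bounded harmonic functions are constant, which forces $\mathbb P^x(\Lambda)=1$. Criterion (7) selects the constants $0$ and $1$.

All unmarked lineages merge, so (2) gives $\mu_c=c\mu_1+(1-c)\mu_0$. By Proposition 2(i) and (4), every limit point of $\mu S(t)$ has this form, and is determined by its density. Thus $\mu S(t)\to\mu_c$ if and only if (12) holds for the deterministic function $\varphi=f-c$. By the equivalence with (11), this means that $p_tf\to c$.

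We do not address Jung's conjecture for arbitrary rates [7, Section 5], or his theorem on the different process with asymmetric exclusion [7, Theorem 1.7].
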